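\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{con}{Construction}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{Cohomology of arbitrary toric origami manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toric origami manifold, origami template, cohomology ring, face ring, Tate resolution}

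\begin{abstract}
Toric origami manifolds are classified by graphs of Delzant polytopes, called origami templates. Their cohomology has been described when the graph is a tree, in dimension four, and when the manifold is orientable and the proper faces of its orbit space are acyclic. We determine the cohomology ring of every toric origami manifold, with coefficients in any commutative ring. We assume neither acyclicity, nor orientability, nor co\"orientability of the fold. The ring is the cohomology of an explicit three-term differential algebra built from the template, with one correction term in the product. The correction can be removed when $2$ is invertible, but not in general. We also obtain a closed formula for the Poincar\'e polynomial in the orientable case, and the integral equivariant cohomology ring in all cases.
\end{abstract}

\maketitle

\section{Introduction}

By Delzant's theorem a symplectic toric manifold is determined by a polytope, and the Danilov--Jurkiewicz formula gives its cohomology ring in terms of that polytope. Cannas da Silva, Guillemin and Pires \cite{CGP} extended the classification to toric origami manifolds, on which the $2$-form may fold along a hypersurface. The polytope is then replaced by an origami template, a family of Delzant polytopes glued along facets according to a graph $G$. One would like to read the ordinary and equivariant cohomology rings of a toric origami manifold $M$ from its template; see \cite{CGP,HP1,AMPZ}.

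Holm and Pires \cite{HP1} did this when $G$ is a tree. For orientable $M$ they later found the fundamental group, all Betti numbers in dimension four, and partial results in higher dimensions \cite{HP2}. Dimension four is studied further in \cite{Pe}. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ} computed the Betti numbers and a large part of the ring when $M$ is orientable and all proper faces of $M/T$ are acyclic. Under the same assumption, Ayzenberg \cite{Ay} described homology cycles and their intersections. The equivariant cohomology of locally standard actions is now known without acyclicity \cite{Yu,XZ,Wei}. To our knowledge, no general formula for the ordinary cohomology, even for the Betti numbers, has been available in dimensions six and higher.

In this paper we solve the problem for all toric origami manifolds. Let $M_v$ be the symplectic toric manifolds of the polytopes, and $B_e$ those of the fold facets. Gysin and restriction maps form a complex
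\[
\bigoplus_{e}H^*(B_e)\longrightarrow\bigoplus_vH^*(M_v)\longrightarrow\bigoplus_{e\text{ not a loop}}H^*(B_e),
\]
which we make into a differential graded algebra $\cS$. Theorem~\ref{thm:main} says that, over any commutative ring, $H^*(M)$ is the cohomology of $\cS$ with the product
\[
x\cup y=xy+(-1)^{|x|}\sum_{i\ge j}q_{ij}\,\iota_i(x)\,\iota_j(y).
\]
The degree two classes $q_{ij}$ and the derivations $\iota_i$ are given explicitly by the normal vectors of the facets. The second term can be removed if $2$ is invertible (Corollary~\ref{cor:half}), and it vanishes over $\Z$ in the setting of \cite{AMPZ} (Corollary~\ref{cor:acyclic}). It cannot be removed over $\Z/2$. For orientable $M$ we deduce a formula for the Betti numbers and the torsion (Theorem~\ref{thm:betti}), which contains \cite[Theorem 4.1]{AMPZ} as a special case.

Several ideas are borrowed. The three-term complex is modelled on Steenbrink's weight spectral sequence for a degeneration without triple points \cite{St}. The classes $q_{ij}$, and the deformation of the Koszul complex that they define, were found by Franz \cite{Fr} for smooth toric varieties and quotients of moment-angle complexes. His theorem does not cover origami manifolds. We derive the model we need from the description of a toric space as a homotopy colimit of tori \cite{WZZ} and from Tate's resolution \cite{Ta}. The link between that resolution and Clifford algebras goes back to Sj\"odin \cite{Sj}.

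Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:algebra} we construct $\cS$ and state the main theorem. Section~\ref{sec:orbits} gives a model for the cochains on an orbit, and in Section~\ref{sec:ring} we glue these models to prove the theorem. Sections~\ref{sec:betti} and~\ref{sec:equiv} treat Betti numbers and equivariant cohomology. Section~\ref{sec:examples} contains examples.

\section{Toric origami manifolds and their templates}\label{sec:prelim}

Let $N=\Z^n$ and $T=(N\otimes\R)/N$. An \emph{origami template} consists of a finite connected graph $G=(V,E)$, possibly with loops and multiple edges, a Delzant $n$-polytope $P_v$ for each vertex $v$, and for each edge $e$ a common facet $F_e$ of the polytopes at its ends. These polytopes must agree near $F_e$, and the \emph{fold facets} $F_e$ of distinct edges at a vertex must be disjoint. Compact connected toric origami manifolds of dimension $2n$ are classified by templates \cite[Theorem 3.13]{CGP}; we use the formulation of \cite{HP1}.

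Let $E'\subset E$ be the set of edges that are not loops. Orient each edge, and denote its tail by $e^-$ and its head by $e^+$. For a facet $F$ of $P_v$, let $\nu_F=(\nu_F^1,\dots,\nu_F^n)\in N$ be the primitive inward normal vector, and put $\nu_e=\nu_{F_e}$. Let $M_v$ be the symplectic toric manifold of $P_v$, and $B_e\subset M_{e^\pm}$ the submanifold over $F_e$.

The manifold $M$ of the template is the radial blow-up of $\bigsqcup M_v$ \cite[Section 2.3]{CGP}. Topologically, one replaces each copy of $B_e$ by its normal circle bundle. For $e\in E'$ the two resulting boundary components are glued together. For a loop the single component is divided by the fibrewise antipodal map.

This gives the following model. Let $Q$ be the union of the $P_v$ glued along the $F_e$, $e\in E'$. It is a regular cell complex whose cells are the faces of the polytopes. For a cell $c$, let $I_c$ be the set of non-fold facets containing $c$, where facets that continue each other across a fold are identified. Call $c$ an \emph{$e$-cell} if $e$ is a loop and $c\subset F_e$. Let $T_c\subset T$ be generated by the circles $\R\nu_F/\Z\nu_F$, $F\in I_c$, together with $\nu_e/2$ if $c$ is an $e$-cell. Then
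\begin{equation}\label{eq:model}
M\cong(Q\times T)/\!\sim,
\end{equation}
where $T$ is collapsed to $T/T_c$ over the relative interior of $c$.

Fix a commutative coefficient ring $\Bbbk$. Let $R_v$ be the face ring of $P_v$ over $\Bbbk$. It has a generator $t_F$ of degree $2$ for each facet $F$, fold facets included, and a basis of those monomials whose facets have a common point. Put $t_e=t_{F_e}$. Let $R_e$ be the quotient of $R_{e^\pm}$ by the monomials whose facets have no common point in $F_e$. It is the same for both ends of $e$, and $t_e$ is not a zero divisor in it.

We use the following standard facts \cite{BP}. One has $R_v=H_T^*(M_v)$ and $R_e=H_T^*(B_e)$. These rings are free over $H^*(BT)=\Bbbk[\theta_1,\dots,\theta_n]$, where $\theta_i$ acts as $\sum_F\nu_F^it_F$, and their quotients by the ideal $(\theta)$ are $H^*(M_v)$ and $H^*(B_e)$. Multiplication by $t_e$ induces injective maps $g_e^\pm\colon R_e\to R_{e^\pm}$, the Gysin maps.

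\section{The algebra of a template}\label{sec:algebra}

\begin{con}
Let $u_e$ and $s_e$ be symbols of degree $1$, and put
\[
\cR=\cR_{-1}\oplus\cR_0\oplus\cR_1,\qquad
\cR_{-1}=\bigoplus_{e\in E}R_eu_e,\quad
\cR_0=\prod_{v\in V}R_v,\quad
\cR_1=\bigoplus_{e\in E'}R_es_e.
\]
We call the subscript the \emph{type}, and write $|x|$ for the degree. For $x\in\cR_0$, let $x_e^\pm\in R_e$ be the image of its component in $R_{e^\pm}$. For $b,b'\in R_e$ set
\begin{gather*}
x\cdot bu_e=x_e^+b\,u_e,\quad bu_e\cdot x=x_e^-b\,u_e,\quad
x\cdot bs_e=x_e^-b\,s_e,\quad bs_e\cdot x=x_e^+b\,s_e,\\
bu_e\cdot b's_e=g_e^+(bb'),\quad bs_e\cdot b'u_e=g_e^-(bb')\qquad(e\in E'),\\
bu_e\cdot b'u_e=g_e^+(bb')\qquad(e\text{ a loop}).
\end{gather*}
All other products of the elements $bu_e$, $bs_e$ are zero. The differential is
\[
d(bu_e)=g_e^+(b)+g_e^-(b),\qquad dx=\sum_{e\in E'}(x_e^+-x_e^-)s_e,\qquad d(bs_e)=0.
\]
In particular $d(bu_e)=2g_e^+(b)$ for a loop.
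\end{con}

We have $x\,g_e^\pm(b)=g_e^\pm(x_e^\pm b)$ and $(g_e^\pm b)_e^\pm=t_eb$, and the restrictions of $g_e^\pm b$ to all other copies of fold facets vanish. These identities give associativity. The map $d$ is the graded commutator with $\sum_{e\in E'}s_e+\sum_{e\notin E'}u_e$, an element whose square is central. Hence $\cR$ is a differential graded algebra (dga).

The following elements of $\cR_0$ are central cocycles of degree $2$:
\begin{equation}\label{eq:theta}
\theta_i=\sum_F\nu_F^it_F,\qquad
q_{ii}=\sum_F\frac{\nu_F^i(\nu_F^i-1)}2\,t_F,\qquad
q_{ij}=\sum_F\nu_F^i\nu_F^jt_F\quad(i>j).
\end{equation}
Here $F$ runs over all facets of all the $P_v$. The dga $\cS=\cR/(\theta)$ has finite rank, and its underlying complex is
\begin{equation}\label{eq:three}
\bigoplus_{e\in E}H^*(B_e)u_e\xrightarrow{\ \gamma\ }\bigoplus_{v\in V}H^*(M_v)\xrightarrow{\ \rho\ }\bigoplus_{e\in E'}H^*(B_e)s_e.
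\end{equation}
Its cohomology $\cH$ is the sum of
\[
\cH_{-1}=\ker\gamma,\qquad \cH_0=\ker\rho/\im\gamma,\qquad \cH_1=\coker\rho.
\]
The middle summand is the even part of $\cH$, and the other two form the odd part.

Represent $x\in\cH$ by $a\in\cR$, write $da=\sum_i\theta_ia_i$, and put
\[
\iota_i(x)=[a_i]\in\cH.
\]
This is well defined. Indeed, $(\theta)\cR/(\theta)^2\cR\cong\cS^{\oplus n}$ by freeness, and the $\iota_i$ are the components of the connecting homomorphism of
\[
0\to\cS^{\oplus n}\to\cR/(\theta)^2\cR\to\cS\to0.
\]

\begin{lemma}\label{lem:H}
The algebra $\cH$ is graded commutative and $\cH_1\cH_1=0$. Each $\iota_i$ is a derivation of degree $-1$ that raises the type by one.
\end{lemma}

\begin{proof}
A cocycle $x$ of type $0$ in $\cS$ has $x_e^+=x_e^-$, so it is central. For odd $a,a'\in\cS$, the multiplication table shows that $aa'+a'a$ is a sum of terms $g_e^+(b)+g_e^-(b)$, so it is a coboundary. The remaining claims follow from the definitions and the Leibniz rule in $\cR$.
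\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be any toric origami manifold and $\Bbbk$ any commutative ring. There is an isomorphism of graded $\Bbbk$-modules $H^*(M;\Bbbk)\cong\cH$ under which the cup product of homogeneous elements is
\begin{equation}\label{eq:main}
x\cup y=xy+(-1)^{|x|}\sum_{i\ge j}q_{ij}\,\iota_i(x)\,\iota_j(y).
\end{equation}
\end{theorem}

By Lemma~\ref{lem:H}, the second term vanishes when $x$ and $y$ are both even. So the ring $H^{even}(M;\Bbbk)$ is always the subquotient $\ker\rho/\im\gamma$ of $\prod_vH^*(M_v;\Bbbk)$. The proof of the theorem occupies the next two sections.

\section{Cochains on the orbits}\label{sec:orbits}

Let $\cL$ be a dga with chosen central cocycles $\theta_i$ and $q_{ij}$ ($i\ge j$) of degree $2$. Define $\Cl(\cL)$ by adjoining elements $\alpha_1,\dots,\alpha_n$ of degree $1$ that graded commute with $\cL$ and satisfy
\begin{equation}\label{eq:cliff}
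\alpha_i^2=-q_{ii},\qquad \alpha_i\alpha_j+\alpha_j\alpha_i=-q_{ij}\quad(i>j),\qquad d\alpha_i=\theta_i.
\end{equation}
This is the graded tensor product of $\cL$ with a Clifford algebra over $\Bbbk[\theta_i,q_{ij}]$. Thus it is a free $\cL$-module on the increasing monomials $\alpha_{i_1}\cdots\alpha_{i_k}$, $i_1<\dots<i_k$. As a complex it is the Koszul complex of $\theta$ over $\cL$. Filtering by $k$ shows that $\Cl$ preserves quasi-isomorphisms that respect the $\theta_i$ and $q_{ij}$.

For a cell $c$ put $\cL_c=\Bbbk[t_F:F\in I_c]$, with zero differential. If $c$ is an $e$-cell, adjoin also $t_e$ and $u_e$, commuting with the $t_F$, with $u_e^2=t_e$ and $du_e=2t_e$. Define $\theta_i,q_{ij}\in\cL_c$ by \eqref{eq:theta}, keeping only the variables that are present. For $c'\subset c$ there is a dga map $\cL_{c'}\to\cL_c$ that sets the extra variables to zero.

Let $A_c=\pi_1(T/T_c)$, written multiplicatively. As an abelian group it has generators $z_1,\dots,z_n$ and relations $z^{\nu_F}=1$, $F\in I_c$. For an $e$-cell there is one more generator $z_0$ and one more relation $z^{\nu_e}=z_0^2$. For $c'\subset c$ the map $A_c\to A_{c'}$ sends $z_i$ to $z_i$.

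A \emph{diagonal} on a free resolution $\varepsilon\colon W\to\Z$ over a group ring $\Z[A]$ is an equivariant chain map $\Delta\colon W\to W\otimes W$ with $(\varepsilon\otimes\varepsilon)\Delta=\varepsilon$. It defines a product $fg=(f\otimes g)\Delta$ on $\Hom_A(W,\Bbbk)$. Our sign conventions are $df=f\partial$ and $(f\otimes g)(w\otimes w')=f(w)g(w')$.

\begin{proposition}\label{prop:local}
There are free resolutions $W_c$ of $\Z$ over $\Z[A_c]$ with diagonals, natural in $c$, and natural isomorphisms of dgas $\Hom_{A_c}(W_c,\Bbbk)\cong\Cl(\cL_c)$.
\end{proposition}

\begin{proof}
We use Tate's theorem \cite[Theorem 4]{Ta}. Let $(y_i)$ and $(f_k)$ be regular sequences in a commutative Noetherian ring $S$, with $f_k=\sum_ic_{ki}y_i$. Then the algebra $S/(f)\otimes\Lambda[\xi_i]\otimes\Gamma[\eta_k]$, with $\partial\xi_i=y_i$ and $\partial\eta_k=\sum_ic_{ki}\xi_i$, is a free resolution of $S/(y)$ over $S/(f)$. Here $|\xi_i|=1$, $|\eta_k|=2$, and $\Gamma$ is the divided power algebra.

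\emph{Step 1: lattice paths.} Let $S$ be the integral Laurent polynomial ring in the $z_i$, and let $K=S\otimes\Lambda[\xi_i]$ with $\partial\xi_i=z_i-1$. The formulas
\[
\Delta z_i=z_i\otimes z_i,\qquad\Delta\xi_i=\xi_i\otimes1+z_i\otimes\xi_i
\]
define a multiplicative chain map $K\to K\otimes K$. Consider triples $(m,p,\omega)$, where $m$ is a Laurent monomial, $p\in K_1$ and $\omega\in K_1\otimes K_1$, such that
\begin{equation}\label{eq:triple}
\partial p=m-1,\qquad\partial\omega=\Delta p-p\otimes1-m\otimes p.
\end{equation}
Direct substitution shows that
\[
(z_i,\xi_i,0)\quad\text{and}\quad(z_i^{-1},\,-z_i^{-1}\xi_i,\,-z_i^{-1}\xi_i\otimes z_i^{-1}\xi_i)
\]
are such triples. It also shows that if $(m,p,\omega)$ and $(m',p',\omega')$ are such triples, then so is their concatenation
\[
\bigl(mm',\ p+mp',\ \omega+(m\otimes m)\omega'-mp'\otimes p\bigr).
\]
Given $\nu\in N$, concatenate $|\nu^1|$ copies of the triple of $z_1^{\pm1}$, with the sign of $\nu^1$, then $|\nu^2|$ copies of that of $z_2^{\pm1}$, and so on. We obtain a triple $(z^\nu,p_\nu,\omega_\nu)$. Let a bar denote the substitution of $1$ for all the $z_i$. Then
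\begin{equation}\label{eq:bar}
\bar p_\nu=\sum_i\nu^i\xi_i,\qquad
\bar\omega_\nu=-\sum_i\frac{\nu^i(\nu^i-1)}2\,\xi_i\otimes\xi_i-\sum_{i>j}\nu^i\nu^j\,\xi_i\otimes\xi_j.
\end{equation}
For an $e$-cell we also have the triple $(z_0^2,(1+z_0)\xi_0,-z_0\xi_0\otimes\xi_0)$.

\emph{Step 2: the resolution.} Put $W_c=\Z[A_c]\otimes\Lambda[\xi_i]\otimes\Gamma[\eta_F:F\in I_c]$, with
\[
\partial\eta_F=p_{\nu_F},\qquad\Delta\eta_F=\eta_F\otimes1+1\otimes\eta_F+\omega_{\nu_F}.
\]
For an $e$-cell adjoin one more divided power variable $\eta_e$, with
\[
\partial\eta_e=p_{\nu_e}-(1+z_0)\xi_0,\qquad
\Delta\eta_e=\eta_e\otimes1+z_0^2\otimes\eta_e+\omega_{\nu_e}+z_0\xi_0\otimes\xi_0.
\]
By the Delzant condition, the monomials $z^{\nu_F}$ and $z^{\nu_e}z_0^{-2}$ are part of a basis of the group of Laurent monomials. So the elements $z^{\nu_F}-1$ and $z^{\nu_e}-z_0^2$ form a regular sequence, and $W_c$ is a resolution by Tate's theorem.

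By \eqref{eq:triple}, $\Delta$ commutes with $\partial$ on the generators. Extend it multiplicatively, sending a divided power $\eta^{(k)}$ to $(\Delta\eta)^k/k!$. This element is integral, since $\Delta\eta$ is a sum of two terms that have divided powers and of terms of square zero. The extension is a chain map after tensoring with $\Q$, hence over $\Z$. The formulas do not depend on $c$, so the maps $W_c\to W_{c'}$ for $c'\subset c$ commute with $\partial$ and $\Delta$.

\emph{Step 3: the dual algebra.} We have $\Hom_{A_c}(W_c,\Bbbk)=\Hom(\overline W,\Bbbk)$, where $\overline W=\Lambda[\xi]\otimes\Gamma[\eta]$. In $\overline W$ each $\xi_i$ is primitive, and each $\eta$ is primitive up to a bilinear expression in the $\xi_i$. So $\bar\Delta$ is coassociative and counital on generators, hence everywhere, and the dual algebra is associative and unital.

Using the monomial basis of $\overline W$, let $\alpha_i$ ($i\ge1$), $-u_e$, $t_F$, $t_e$ be dual to $\xi_i$, $\xi_0$, $\eta_F$, $\eta_e$ respectively. Left and right multiplication by $t_F$ are both transpose to the derivation $\partial/\partial\eta_F$, so $t_F$ is central. The same holds for $t_e$. Evaluating on the degree two basis elements and using \eqref{eq:bar}, we obtain \eqref{eq:cliff} and
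\[
u_e^2=t_e,\qquad u_e\alpha_i=-\alpha_iu_e,\qquad du_e=2t_e.
\]
Also $dt_F=dt_e=0$. This gives a natural dga map $\Cl(\cL_c)\to\Hom(\overline W,\Bbbk)$. It sends each monomial basis element to plus or minus the corresponding dual basis element, plus duals of monomials containing more $\eta$'s. Both sides have finite rank in each degree, so the map is an isomorphism.
\end{proof}

\section{The ring structure}\label{sec:ring}

Let $\cC$ be the poset of cells of $Q$, with $c\le c'$ if $c\supset c'$. For a contravariant functor $\mathcal K$ from $\cC$ to cochain complexes with products, let $C^*(\cC;\mathcal K)$ be the usual total complex. Its $p$-cochains assign an element of $\mathcal K_{c_0}$ to each chain $c_0<\dots<c_p$, and it carries the Alexander--Whitney product. Objectwise quasi-isomorphisms induce quasi-isomorphisms of these complexes.

\begin{lemma}\label{lem:hocolim}
The ring $H^*(M;\Bbbk)$ is isomorphic to the cohomology of $C^*(\cC;\Cl(\cL))$.
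\end{lemma}

\begin{proof}
The order complex of $\cC$ is the barycentric subdivision of $Q$, and the open simplex $c_0<\dots<c_p$ lies in the relative interior of $c_0$. So \eqref{eq:model} identifies $M$ with the homotopy colimit of the diagram $c\mapsto T/T_c$.

For a lattice $A$, the map from the simplicial classifying space $BA$ to $(A\otimes\R)/A$ that is affine on simplices is a natural homotopy equivalence. Hence $M$ is the homotopy colimit of the $BA_c$. By the Eilenberg--Zilber theorem and the multiplicativity of the shuffle map, its cohomology ring is computed by $C^*(\cC;C^*(BA_c))$.

Now $C^*(BA_c)=\Hom_{A_c}(Y_c,\Bbbk)$, where $Y_c$ is the normalized bar resolution with the Alexander--Whitney diagonal. The product $W_c\otimes Y_c$ is again a free resolution with a diagonal. The natural maps
\[
W_c\xleftarrow{\ 1\otimes\varepsilon\ }W_c\otimes Y_c\xrightarrow{\ \varepsilon\otimes1\ }Y_c
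\]
commute strictly with the diagonals. Applying $\Hom_{A_c}(-,\Bbbk)$ gives natural multiplicative quasi-isomorphisms, and Proposition~\ref{prop:local} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:glue}
There is a quasi-isomorphism of dgas $\Phi\colon\cR\to C^*(\cC;\cL)$ that preserves the $\theta_i$ and $q_{ij}$.
\end{lemma}

\begin{proof}
Put $v(c)=e^+$ if $c\subset F_e$ with $e\in E'$. Any other cell lies in a single polytope $P_v$, and we put $v(c)=v$. Call a pair $c<c'$ an \emph{$e$-crossing} if $e\in E'$, $c'\subset F_e$, $c\subset P_{e^-}$ and $c\not\subset F_e$. For all pairs that are not crossings, $v(c)=v(c')$. Since fold facets are disjoint, at most one consecutive pair of a chain is a crossing. We thus get a simplicial map $\phi$ from the order complex of $\cC$ to the graph $(V,E')$, which sends $e$-crossings to $e$ and collapses all other edges.

For $c\subset P_v$, let $x\mapsto x|_c$ be the map $R_v\to\cL_c$ that kills the variables absent from $\cL_c$. It factors through $R_e$ if $c$ meets $F_e$. Define $\Phi$ as follows.
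\begin{itemize}
\item For $x\in\cR_0$, $\Phi(x)$ is the $0$-cochain $c\mapsto x_{v(c)}|_c$.
\item $\Phi(bs_e)$ is the $1$-cochain equal to $b|_c$ on $e$-crossings $c<c'$, and zero elsewhere.
\item For a loop $e$, $\Phi(bu_e)$ is the $0$-cochain equal to $b|_c\,u_e$ on $e$-cells $c$, and zero elsewhere.
\item For $e\in E'$, $\Phi(bu_e)=0$.
\end{itemize}
The formulas for $dx$, $x\cdot bs_e$ and $bs_e\cdot x$ in $\cR$ are those for cochains on an oriented edge, and $\Phi$ pulls them back along $\phi$. For a loop $e$, the formulas involving $u_e$ hold in each $\cL_c$. For $e\in E'$, the images of $g_e^\pm$ are killed by $\Phi$. Finally, $\Phi$ sends to zero the remaining products, because fold facets are disjoint and a chain has at most one crossing. So $\Phi$ is a dga map, and it clearly preserves the $\theta_i$ and $q_{ij}$.

The kernel of $\Phi$ contains the subcomplex
\[
J=\bigoplus_{e\in E'}\bigl(R_eu_e\to g_e^+R_e\oplus g_e^-R_e\to t_eR_es_e\bigr).
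\]
It is acyclic, since the $g_e^\pm$ are injective and $t_e$ is not a zero divisor in $R_e$. It remains to show that $\cR/J\to C^*(\cC;\cL)$ is a quasi-isomorphism.

Filtering by the number of factors $u_e$, which is $0$ or $1$, we may discard the part of the differential that comes from $du_e=2t_e$. Use a single variable $t_F$ for all facets that continue one another across folds. Such facets have the same normal vector, so each polytope has at most one of them. Both complexes now split into summands indexed by monomials $m$ in the $t_F$ and in the $t_e,u_e$ of the loops.

The cells $c$ with $m\in\cL_c$ form a subcomplex $Q_m$, whose intersection with each $P_v$ is a face or is empty. Let $G_m\subset(V,E')$ consist of those $v$ and $e$ for which $P_v$ and $F_e$ meet $Q_m$. On the summand of $m$, our map is
\[
\phi^*\colon C^*(G_m)\to C^*(Q_m),
\]
where $Q_m$ is barycentrically subdivided. The segments joining the barycentres of the faces $Q_m\cap P_v$ to those of their facets $Q_m\cap F_e$ form a copy of $G_m$. This copy is a deformation retract of $Q_m$, and $\phi$ is homotopic to the identity on it. So $\phi^*$ is a quasi-isomorphism.
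\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $C^*(\cC;\Cl(\cL))=\Cl(C^*(\cC;\cL))$, the two lemmas give a ring isomorphism $H^*(M;\Bbbk)\cong H(\Cl(\cR))$.

Let $\pi\colon\Cl(\cR)\to\cS$ take the coefficient of the empty monomial in the increasing basis and reduce it modulo $(\theta)$. Each $\cR_p$ is free over $\Bbbk[\theta]$, so its Koszul complex resolves $\cR_p/(\theta)$. Hence $\pi$ is a quasi-isomorphism of complexes, which proves the additive statement.

Let $x\in\cH_p$ be represented by $a\in\cR_p$, with $da=\sum\theta_ia_i$ and $a_i\in\cR_{p+1}$. Then
\[
d\Bigl(a-\sum_i\alpha_ia_i\Bigr)=\sum_i\alpha_i\,da_i,\qquad\sum_i\theta_i\,da_i=0.
\]
Since $p+2\ge1$, the $da_i$ lie in $\cR_1$. By exactness of the Koszul complex of $\cR_1$, there are $a_{ij}\in\cR_1$ such that
\[
\hat a=a-\sum_i\alpha_ia_i+\sum_{i<j}\alpha_i\alpha_ja_{ij}
\]
is a cocycle. It satisfies $[\pi\hat a]=x$. Construct $\hat b$ for $y$ in the same way.

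We compute $\pi(\hat a\hat b)$. Terms with an odd number of $\alpha$'s have no constant coefficient, and neither do the terms with exactly two $\alpha$'s that both come from one factor. Terms with four $\alpha$'s vanish, because $\cR_1\cR_1=0$. Besides $ab$ there remain the terms
\[
\alpha_ia_i\,\alpha_jb_j=(-1)^{|x|-1}\alpha_i\alpha_j\,a_ib_j.
\]
By \eqref{eq:cliff}, the constant coefficient of $\alpha_i\alpha_j$ is $-q_{ij}$ for $i\ge j$ and $0$ for $i<j$. This gives \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:half}
If $2$ is invertible in $\Bbbk$, then $H^*(M;\Bbbk)$ is isomorphic to $\cH$ as a graded ring, with the product induced by that of $\cS$.
\end{corollary}

\begin{proof}
Put $\kappa(x,y)=x\cup y-xy$. Both products are graded commutative, so $\kappa(x,y)=(-1)^{|x||y|}\kappa(y,x)$. Adding the two expressions given by \eqref{eq:main}, we get
\[
2\kappa(x,y)=(-1)^{|x|}\sum_{i>j}q_{ij}\bigl(\iota_i(x)\iota_j(y)-\iota_j(x)\iota_i(y)\bigr).
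\]
Let $D=\frac12\sum_{i>j}q_{ij}\iota_i\iota_j$. Since the $\iota_i$ are derivations, it follows that
\[
D(xy)=(Dx)y+x(Dy)+\kappa(x,y).
\]
The image of $D$ lies in $\cH_1$, which has square zero and is killed by every $\iota_i$. Hence $D^2=0$ and $(x+Dx)\cup(y+Dy)=xy+D(xy)$. So $1+D$ is the required isomorphism.
\end{proof}

\section{Betti numbers and faces of the orbit space}\label{sec:betti}

The complex \eqref{eq:three} computes the cohomology groups of any $M$. In this section we assume that $M$ is orientable and express them through the faces of $Q$. Orientability means that $G$ has no loops and is bipartite \cite{HP1}. We orient all edges from one class of vertices to the other.

Now $Q$ is a manifold with corners. Each of its faces $K$, including $Q$ itself, retracts onto a graph $G_K$. The vertices of $G_K$ are the faces of polytopes that make up $K$, and its edges are their intersections with the fold facets. For a face $L$, let $N_L^\perp\subset\Hom(N,\Z)$ be the annihilator of the normals of the facets containing $L$. If $K$ is a facet of $L$, let $\nu_{K,L}$ be the normal of the additional facet containing $K$. Define
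\begin{equation}\label{eq:U}
U^k=\coker\Bigl(\bigoplus_{\codim L=k-1}H^1(L;\Z)\otimes N_L^\perp\longrightarrow\bigoplus_{\codim K=k}H^1(K;\Z)\Bigr),
\end{equation}
where $y\otimes\lambda$ is sent to $\sum_{K\subset L}\lambda(\nu_{K,L})\,y|_K$. Thus $U^0=H^1(Q;\Z)$, and $U^k=0$ if all faces of codimension $k$ are acyclic.

\begin{lemma}\label{lem:U}
Over $\Z$, the cokernel of $\rho\colon\bigoplus_vH^{2k}(M_v)\to\bigoplus_eH^{2k}(B_e)$ is $U^k$.
\end{lemma}

\begin{proof}
The group $H^{2k}$ of a symplectic toric manifold is generated by the classes $[f]$ of the codimension $k$ faces of its polytope. The relations are
\[
\sum_{f\subset f'}\lambda(\nu_{f,f'})[f]=0,
\]
where $f'$ has codimension $k-1$ and $\lambda$ annihilates the normals of the facets containing $f'$; see \cite{FS}.

The codimension $k$ faces of the polytopes $F_e$ are exactly the edges of the graphs $G_K$ with $\codim K=k$. So $\bigoplus_eH^{2k}(B_e)$ is a quotient of the group of $1$-cochains on these graphs. The relations correspond to an edge $f'\subset F_e$ of a graph $G_L$ and a $\lambda\in N_L^\perp$ with $\lambda(\nu_e)=0$.

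The image of $\rho$ is generated by the images of the codimension $k$ faces of the $P_v$. Those not lying in a fold facet are the vertices of the $G_K$, and their images span the coboundaries. A face $f'\subset F_e$ is sent to
\[
\pm t_e[f']=\mp\sum_{f\subset f'}\lambda(\nu_{f,f'})[f],
\]
for any $\lambda\in N_L^\perp$ with $\lambda(\nu_e)=1$. Such a $\lambda$ exists by the Delzant condition. These faces therefore remove the restriction $\lambda(\nu_e)=0$, and we obtain \eqref{eq:U}.
\end{proof}

\begin{theorem}\label{thm:betti}
Let $M$ be an orientable toric origami manifold of dimension $2n$. Then
\[
H^{2k+1}(M;\Z)\cong U^k\oplus\Hom(U^{n-1-k},\Z),
\]
and the torsion subgroup of $H^{2k}(M;\Z)$ is isomorphic to that of $U^{n-k}$. If $\Bbbk$ is a field and $c_k=\dim(U^k\otimes\Bbbk)$, then
\[
\sum_jb_j(M;\Bbbk)s^j=\sum_K\chi(K)(s^2-1)^{\dim K}+(1+s)\sum_{k=0}^{n-1}c_k\bigl(s^{2k}+s^{2n-1-2k}\bigr),
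\]
where $K$ runs over all faces of $Q$, including $Q$.
\end{theorem}

\begin{proof}
Use the Poincar\'e pairings of the $M_v$ and $B_e$, with a minus sign on those $M_v$ for which $v$ is a tail. By the projection formula, $\gamma$ is the transpose of $\rho$. So over any $\Bbbk$, the kernel of $\gamma$ on $\bigoplus_eH^{2k}(B_e)$ is $\Hom(U^{n-1-k},\Bbbk)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:U} now give the odd groups. The claim on torsion follows by Poincar\'e duality.

Over a field we get $b_{2k+1}=c_k+c_{n-1-k}$. Counting dimensions in \eqref{eq:three} gives
\[
b_{2k}=\sum_vb_{2k}(M_v)-\sum_e\bigl(b_{2k}(B_e)+b_{2k-2}(B_e)\bigr)+c_k+c_{n-k}.
\]
Put $\tau=s^2-1$. The Poincar\'e polynomial of a symplectic toric manifold is the sum of $\tau^{\dim f}$ over the faces $f$ of its polytope. Consider the generating function of the two sums in the formula for $b_{2k}$, and let $\dim K=l$. A vertex of $G_K$ contributes $\tau^l$ to it, and an edge contributes $2\tau^{l-1}-(\tau+2)\tau^{l-1}=-\tau^l$. The total is $\sum_K\chi(K)\tau^{\dim K}$, as required.
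\end{proof}

\begin{remark}
If all proper faces are acyclic, then $U^0=\Z^{b_1(G)}$ and the other $U^k$ vanish. So $H^*(M;\Z)$ is torsion free, and
\[
\sum_kb_{2k}t^k=\sum_K(t-1)^{\dim K}+b_1(G)\bigl(1+t^n-(t-1)^n\bigr).
\]
By Poincar\'e duality this is the formula of \cite[Theorem 4.1]{AMPZ}.
\end{remark}

The next corollary includes the products with non-equivariant degree two classes, which are described only in part in \cite{AMPZ}.

\begin{corollary}\label{cor:acyclic}
If $M$ is orientable, $n\ge2$, and all proper faces of $Q$ are acyclic, then $H^*(M;\Z)\cong\cH$ as rings, with the product induced by that of $\cS$.
\end{corollary}

\begin{proof}
Here $\cH_{-1}$ is concentrated in degree $2n-1$. Let $x$ and $y$ be homogeneous in type and degree, with $\iota_i(x)\iota_j(y)\ne0$. By Lemma~\ref{lem:H}, one of them lies in $\cH_{-1}$, and the other lies in $\cH_{-1}$ or has positive even degree. So $|x|+|y|>2n$, and the second term of \eqref{eq:main} vanishes.
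\end{proof}

\section{Equivariant cohomology}\label{sec:equiv}

If $G$ has no loops, the action is locally standard and its equivariant cohomology is known \cite{Yu,XZ,Wei}. Loops produce disconnected stabilizers. The following description covers both cases.

\begin{proposition}
For any toric origami manifold, $H_T^*(M;\Z)\cong H(\cR)$ as algebras over $H^*(BT;\Z)$, where $\cR$ is taken over $\Z$.
\end{proposition}

\begin{proof}
Let $M_v^\circ$ and $Z_e$ be the parts of $M$ over $P_v$ and $F_e$. The natural map $M_v^\circ\to M_v$ is a homeomorphism away from the $B_e$. Over $B_e$ it is the circle bundle $Z_e\to B_e$. The equivariant Euler class of this bundle is $\pm k_et_e$, where $k_e=1$ for $e\in E'$ and $k_e=2$ for a loop. Excision and the Thom isomorphism give an exact sequence
\[
\cdots\to\bigoplus_{e\ni v}H_T^{j-2}(B_e)\to H_T^j(M_v)\to H_T^j(M_v^\circ)\to\cdots.
\]
The first map sends $b\in R_e$ to a class that restricts to $\pm k_et_eb$ on $B_e$ and to zero at the other fixed points. Restriction to the fixed points is injective on $R_v$, so this class is $\pm k_e$ times the Gysin image of $b$. The first map is therefore injective, and
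\[
H_T^*(M_v^\circ)=R_v/(k_et_e:e\ni v).
\]
Likewise $H_T^*(Z_e)=R_e/(t_e)$ for $e\in E'$.

All these rings lie in even degrees. By the Mayer--Vietoris sequence, the even and odd parts of $H_T^*(M)$ are the kernel and cokernel of
\[
\bigoplus_vH_T^*(M_v^\circ)\to\bigoplus_{e\in E'}H_T^*(Z_e).
\]
This two-term complex is the quotient of $\cR$ by the sum of $J$ and the acyclic complexes $R_eu_e\to2g_e^+R_e$ of the loops. So its cohomology is $H(\cR)$, and $H(\cR)$ has no part of type $-1$. In both algebras the even part is a subring of $\prod_vH_T^*(M_v^\circ)$ and acts on the odd part by restriction. In both, the product of two odd classes is zero, since it is even and restricts to zero on every $M_v^\circ$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The template of $\R P^{2n}$ is a simplex with one loop \cite{CGP}. Here $\cS=\Bbbk[u]/(u^{2n+1})$ with $du=2u^2$. Over $\Z/2$ the differential of $\cR$ vanishes, so all $\iota_i$ vanish, and we recover the ring $\Z/2[u]/(u^{2n+1})$.
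\end{example}

For $m\ge0$, let $\Pi_m$ be a Delzant trapezoid whose sides $F_1,\dots,F_4$ have normals $(1,0)$, $(0,1)$, $(-1,m)$, $(0,-1)$.

\begin{example}
The correction term cannot be dropped from Theorem~\ref{thm:main}. Glue two copies of $\Pi_2$ along $F_2$ and $F_4$, and take $\Bbbk=\Z/2$. Then $d(u_2+u_4)=\theta_2$. So $x=[u_2+u_4]$ has $\iota_1x=0$ and $\iota_2x=1$, and
\[
x\cup x=q_{22}=(t_3+t_4,\ t_3+t_4).
\]
This class is nonzero: $t_3,t_4$ form a basis of $H^2(M_v;\Z/2)$, and in this degree $\im\gamma$ is spanned by $(t_4,t_4)$. On the other hand, when $G$ has no loops, every odd element of $\cH$ has square zero, because $(bu_e+b's_e)^2=d(bb'u_e)$. So $H^*(M;\Z/2)$ is not isomorphic to $\cH$ with its uncorrected product. The manifold is $S^1\times\R P^3$, and the phenomenon is the one observed for $\R P^3$ in \cite{Fr}.
\end{example}

\begin{example}
Truncate the edges $F_2\times\{1\}$ and $F_4\times\{1\}$ of $\Pi_m\times[0,1]$, and glue two copies of the resulting Delzant polytope along the top and the bottom. We get orientable $6$-manifolds whose orbit spaces have the same face structure for all $m$. The non-acyclic faces are $Q$ and the two annuli that come from $F_1$ and $F_3$. Hence
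\[
U^0=\Z,\qquad U^1=\Z^2/\langle(1,-1),(0,m)\rangle\cong\Z/m,\qquad U^2=0.
\]
So $H^3(M;\Z)$ is $\Z^2$ for $m=0$ and $\Z/m$ for $m>0$. Without acyclicity, then, the face structure of $Q$ does not determine the Betti numbers, and the normal vectors in \eqref{eq:U} are really needed.
\end{example}

\begin{remark}
Formula \eqref{eq:main} determines the integral cohomology ring in every case. We do not know whether this ring can fail to be abstractly isomorphic to $\cH$ with its uncorrected product, as happens over $\Z/2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ay} A. Ayzenberg, \emph{Homology cycles in manifolds with locally standard torus actions}, arXiv:1502.01130.
\bibitem{AMPZ} A. Ayzenberg, M. Masuda, S. Park and H. Zeng, \emph{Cohomology of toric origami manifolds with acyclic proper faces}, arXiv:1407.0764.
\bibitem{BP} V. Buchstaber and T. Panov, \emph{Toric Topology}, Amer. Math. Soc., 2015.
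\bibitem{CGP} A. Cannas da Silva, V. Guillemin and A. R. Pires, \emph{Symplectic origami}, Int. Math. Res. Not. (2011); arXiv:0909.4065.
\bibitem{Fr} M. Franz, \emph{The cohomology rings of smooth toric varieties and quotients of moment-angle complexes}, Geom. Topol. 25 (2021); arXiv:1907.04791.
\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.
\bibitem{HP1} T. Holm and A. R. Pires, \emph{The topology of toric origami manifolds}, Math. Res. Lett. 20 (2013); arXiv:1211.6435.
\bibitem{HP2} T. Holm and A. R. Pires, \emph{The fundamental group and Betti numbers of toric origami manifolds}, Algebr. Geom. Topol. 15 (2015), 2393--2425.
\bibitem{Pe} I. A. Pendleton, \emph{The fundamental group, homology, and cohomology of toric origami 4-manifolds}, Ph.D. thesis, Cornell University.
\bibitem{Sj} G. Sj\"odin, \emph{A set of generators for $\mathrm{Ext}_R(k,k)$}, Math. Scand. 38 (1976), 199--210.
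\bibitem{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.
\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.
\bibitem{Wei} Y. Wei, \emph{Equivariant cohomology rings and their $H^*(B\mathbb T^n;\Z)$-module structures of locally standard $\mathbb T^n$-manifolds}, arXiv:2611.38778.
\bibitem{WZZ} V. Welker, G. Ziegler and R. \v Zivaljevi\'c, \emph{Homotopy colimits -- comparison lemmas for combinatorial applications}, J. Reine Angew. Math. 509 (1999), 117--149.
\bibitem{XZ} Y. Xiong and H. Zeng, \emph{Equivariant cohomology ring of open torus manifolds with locally standard actions}, arXiv:2305.03964.
\bibitem{Yu} L. Yu, \emph{A generalization of moment-angle manifolds with noncontractible orbit spaces}, Algebr. Geom. Topol. 24 (2024).
\end{thebibliography}

\end{document}
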